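\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Sing}{Sing}

\title{Lines on complete intersection surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete intersection, line, flecnodal divisor, second fundamental form}
\subjclass[2020]{Primary: 14N20; Secondary: 14M10, 14J29}

\begin{document}

\begin{abstract}
We determine the maximal number of lines on a smooth complete intersection surface of any multidegree $d_1\le\dots\le d_c$, up to a factor depending on the codimension~$c$ only. It is of order $d_r\cdot d_1\cdots d_c$, where $r$ is the first index such that $d_1+\dots+d_r\ge c+2$. In $\PP^4$ the constants are explicit. We also show that a smooth intersection of two cubics in $\PP^4$ contains at most 117 lines.
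\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}\label{s.results}
We work over~$\C$. Fix an integer $c\ge2$ and put $n:=c+2$. The set of lines on a surface $X\subset\PP^n$ is denoted by $\cL(X)$. For integers $2\le d_1\le\dots\le d_c$, let $M(d_1,\dots,d_c)$ be the maximum of $|\cL(X)|$ over all smooth complete intersections $X\subset\PP^n$ of this multidegree. Define the \emph{critical index}
\[
r:=\min\{j\mid d_1+\dots+d_j\ge n\}.
\]
It exists because $2c\ge n$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
There are constants $A_c,B_c>0$, depending on~$c$ only, such that, for every multidegree,
\[
A_c\,d_r\cdot d_1\cdots d_c\le M(d_1,\dots,d_c)\le B_c\,d_r\cdot d_1\cdots d_c.
\]
\end{theorem}

Thus, the ratio of the number of lines to the degree of the surface is controlled by a single equation, which is the one of \emph{lowest} degree as soon as $d_1\ge n$. The earlier methods (see \S\ref{S.history}) bound this ratio in terms of the highest degree.

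\begin{addendum}[see \S\ref{proof.main}]\label{ad.Q}
For every multidegree, there is a smooth complete intersection surface over~$\Q$ with at least $d_1\cdot d_1\cdots d_c$ lines defined over~$\Q$.
\end{addendum}

In codimension two, Theorem~\ref{th.main} says that $M(2,b)$ and $M(3,b)$ grow quadratically in~$b$, whereas $M(a,b)$ grows linearly for each $a\ge4$. Here we have the following explicit estimates.

\begin{theorem}[see \S\ref{proof.P4}]\label{th.P4}
If $2\le a\le b$ and $b\ge3$, then $M(a,b)\le ab(6a+6b-20)$. If $a\ge4$ and $b>50a-120$, then $M(a,b)\le ab(50a-120)$.
\end{theorem}

\begin{corollary}[of Addendum~\ref{ad.Q} and Theorem~\ref{th.P4}]
For $4\le a\le b$, one has $a^2b\le M(a,b)<306\,a^2b$. \qed
\end{corollary}

For two cubics, Theorem~\ref{th.P4} gives $144$ and Miyaoka's method~\cite{Miyaoka} gives $135$. Both estimates can be improved.

\begin{theorem}[see \S\ref{proof.33}]\label{th.33}
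A smooth complete intersection of two cubics in $\PP^4$ contains at most $117$ lines.
\end{theorem}

What we settle is the order of growth. The constants obtained in the proof of Theorem~\ref{th.main} are very crude, we do not claim that $117$ is attained, and we find no new exact value of~$M$.

\subsection{Contents of the paper}
Earlier work is reviewed in \S\ref{S.history}. In \S\ref{S.contact}, we construct a form of low degree that vanishes on all lines of~$X$; the point is to build it on a larger, possibly singular, complete intersection rather than on~$X$ itself. Surfaces with many lines are constructed in \S\ref{S.many}. In \S\ref{S.P4}, we study the second fundamental form of a surface in~$\PP^4$. The statements of \S\ref{s.results} are proved in \S\ref{S.proofs}, and \S\ref{S.examples} contains two further series of examples.

\section{History of the subject}\label{S.history}

Most of the literature deals with surfaces in~$\PP^3$; see~\cite{CZ} for a survey. Salmon~\cite{Salmon} showed that the points of a smooth surface of degree $d\ge3$ at which some line has contact of order at least four are cut out by a form of degree $11d-24$. Hence, there are at most $d(11d-24)$ lines. Segre~\cite{Segre} lowered this bound to $(d-2)(11d-6)$, and Bauer and Rams~\cite{BR} to $11d^2-30d+18$. The Fermat surface has $3d^2$ lines, and richer surfaces are known in a few degrees~\cite{BS,CHM,YZ}. For quartics, the maximum is~$64$, see \cite{Segre,RS}. In particular, the order of growth in codimension one has long been known to be~$d^2$.

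Less is known in higher codimension. Apart from the classical value $M(2,2)=16$, there are Degtyarev's results~\cite{Degtyarev} on $K3$-surfaces: $M(2,3)=42$ and $M(2,2,2)=36$. Salmon's method, applied on a complete intersection~$X$, gives a bound of order $d_c\deg X$. Miyaoka~\cite{Miyaoka} counted lines by means of his orbibundle inequality and the Hodge index theorem. When it applies to a complete intersection, this method gives the same order at best. For a canonically embedded surface with $\sigma:=c_2/K^2<11$, it gives $3(3\sigma-1)K^2/(11-\sigma)$; this is the number $135$ quoted above.

Several of our tools have predecessors. That contact of bounded order at a general point forces a line to lie in a variety is a classical principle, see Landsberg~\cite{Landsberg}. We prove the version that we need by means of a chain of differential ideals, as in multiplicity estimates for vector fields (cf.~\cite{Gabrielov}). Obtaining a flecnodal form of linear degree from a constructible condition on jets is an idea of Guth and Zahl~\cite{GZ}. The surfaces in \S\ref{S.many} generalize the Cayley--Salmon presentation of a cubic as a sum of two products of linear forms, and their smoothness is checked by a dimension count similar to that in~\cite{AK}.

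\section{Lines of high contact}\label{S.contact}

\subsection{Intermediate varieties}\label{s.intermediate}
Let $X=\{F_1=\dots=F_c=0\}\subset\PP^n$ be a smooth complete intersection, $\deg F_i=d_i$, and let
\[
V_j:=\{F_1=\dots=F_j=0\},\qquad 1\le j\le c.
\]
The scheme $V_j$ is smooth along~$X$. Since $X$ is cut out on~$V_j$ by $c-j$ equations, we have $\dim\Sing V_j<c-j=\dim V_j-2$. Hence, $V_j$ is a normal irreducible variety, and its homogeneous ideal is $(F_1,\dots,F_j)$.

\begin{lemma}\label{lem.cover}
If $j\ge r$, the lines contained in $V_j\smallsetminus\Sing V_j$ do not sweep out a dense subset of~$V_j$.
\end{lemma}

\begin{proof}
Otherwise, such a line through a general point has globally generated normal bundle, see~\cite[II.3]{Kollar}. By adjunction, this bundle has degree $n-1-(d_1+\dots+d_j)<0$, which is a contradiction.
\end{proof}

Note that $V_j$ may well be covered by lines meeting its singular locus; for example, it may be a cone.

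\subsection{Contact of bounded order}
Fix $j$ and an affine chart $\A^n\subset\PP^n$. Let $V:=V_j\cap\A^n$, and let $f_1,\dots,f_j$ be the dehomogenized equations. On the space $\A^n\times\A^n$ with coordinates $(x,v)$, consider the derivation $\delta:=\sum v_i\,\partial/\partial x_i$ and the ideals
\[
I_k:=(\delta^lf_i\mid 0\le l\le k,\ 1\le i\le j).
\]
Let $Z_k\subset V\times\A^n$ be the subscheme defined by~$I_k$, and let $Z_\infty:=\bigcap_kZ_k$. A pair $(x,v)$ belongs to~$Z_\infty$ if and only if $x+\C v\subset V$.

\begin{lemma}\label{lem.order}
There is a number~$\kappa$, depending on~$n$ only, such that every irreducible component of~$Z_\kappa$ dominating~$V$ is contained in~$Z_\infty$.
\end{lemma}

\begin{proof}
Call a component of~$Z_k$ \emph{stray} if it dominates~$V$ and is not contained in~$Z_\infty$. Let $W$ be a stray component of~$Z_k$, $k\ge1$. Denote by $R$ the local ring of $\A^n\times\A^n$ at the generic point of~$W$, and by $\mu$ the length of $R/I_kR$. Since $V$ is reduced, $\mu$ is the multiplicity of a component of the generic fiber of $Z_k\to V$. This fiber is defined in the affine $n$-space over $\C(V)$ by equations of degree at most~$k$. By B\'ezout's theorem, $\mu\le k^n$.

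Let $k':=k+k^n$, and assume that $W\subset Z_{k'}$. Then the ideals
\[
I_kR\subset I_{k+1}R\subset\dots\subset I_{k+\mu}R
\]
have colengths between $1$ and~$\mu$, so that $I_lR=I_{l+1}R$ for some~$l$. Since $\delta I_l\subset I_{l+1}$, the proper ideal $I_lR$ is $\delta$-invariant. Therefore, it contains all polynomials $\delta^mf_i$, and $W\subset Z_\infty$, contrary to the choice of~$W$.

Thus, no stray component of $Z_k$ lies in~$Z_{k'}$. It follows that each stray component of~$Z_{k'}$ is a proper subvariety of a stray component of~$Z_k$. The dimension of a stray component is between $\dim V$ and $\dim V+n$. Hence, we obtain~$\kappa$ by applying the map $k\mapsto k'$ to $k=1$ a total of $n+1$ times.
\end{proof}

\subsection{Flecnodal forms}

\begin{proposition}\label{prop.form}
There is a constant $C\ge1$, depending on~$n$ only, with the following property. For each $j\ge r$, there is a form~$\Phi_j$ of degree at most $Cd_j$ that vanishes on all lines of~$X$, but not on~$V_j$.
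\end{proposition}

\begin{proof}
Let $\mathcal J$ be the affine space of collections $(s_{il})$, $1\le i\le j$, $1\le l\le\kappa$, where $s_{il}$ is a form of degree~$l$ in~$v$. Let $\mathcal Z\subset\mathcal J\times\A^n$ be the subscheme given by the equations $s_{il}(v)=0$. By generic flatness, $\mathcal J$ is a finite disjoint union of locally closed subvarieties~$\mathcal J_\alpha$ over each of which $\mathcal Z$ is flat. For each~$\alpha$, fix finitely many polynomials whose common zero set is $\overline{\mathcal J}_\alpha\smallsetminus\mathcal J_\alpha$. These data depend on $n$ and~$j$ only; hence, the degrees of the polynomials are bounded by a number~$C'$ depending on~$n$ only.

The scheme $Z_\kappa$ is the pull-back of~$\mathcal Z$ under the map
\[
\tau\colon V\to\mathcal J,\qquad x\mapsto\bigl(\delta^lf_i(x,\cdot\,)\bigr),
\]
whose coordinates are polynomials of degree at most~$d_j$. Let $\mathcal J_\alpha$ be the stratum containing the image of the generic point of~$V$. One of the polynomials chosen for this stratum, say~$g$, does not vanish at that image. Put $\phi:=g\circ\tau$ and $U:=\{\phi\ne0\}\subset V$. Then $\deg\phi\le C'd_j$ and $\tau(U)\subset\mathcal J_\alpha$. Hence, $Z_\kappa$ is flat over~$U$, and each component of $Z_\kappa|_U$ dominates~$V$. By Lemma~\ref{lem.order}, all these components lie in~$Z_\infty$.

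Assume that a line of~$X$ passes through a point $x\in U$, and let $v\ne0$ be its direction. Let $W$ be a component of $Z_\kappa|_U$ containing $(x,v)$. The pairs $(x',v')\in W$, $v'\ne0$, such that the projective closure of $x'+\C v'$ is disjoint from $\Sing V_j$ form an open subset of~$W$. This subset contains $(x,v)$; therefore, it dominates~$V$, contradicting Lemma~\ref{lem.cover}.

Thus, no line of~$X$ meets~$U$. We take for $\Phi_j$ the homogenization of~$\phi$ multiplied by the equation of the hyperplane at infinity, and let $C:=C'+1$.
\end{proof}

\section{Surfaces with many lines}\label{S.many}

We construct a complete intersection of large dimension that is smooth in codimension two and contains many linear divisors. The surface is its general linear section.

\subsection{Notation and setup}\label{s.setup}
Fix an index $\rho$, $1\le\rho\le r$, and let
\[
s:=d_1+\dots+d_{\rho-1}\le n-1,\qquad m:=c-\rho+1.
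\]
Fix also positive integers $e_0=e_1\le e_2\le\dots\le e_m$ satisfying one of the following two conditions:
\begin{enumerate}
\item\label{case.1} $\rho=1$ and $e_k=d_k$ for $1\le k\le m$;
\item\label{case.2} each $e_k$ is a power of~$2$, and $ne_k\le d_{\rho+k-1}$ for $1\le k\le m$.
\end{enumerate}

\begin{proposition}\label{prop.many}
There is a smooth complete intersection surface of multidegree $(d_1,\dots,d_c)$ containing at least $e_0e_1\cdots e_m$ lines. In case~\eqref{case.1}, the surface and these lines can be chosen defined over~$\Q$.
\end{proposition}

The proof occupies the rest of this section.

Take pairwise disjoint sets of indices $S_1,\dots,S_{\rho-1}$, called \emph{blocks}, with $|S_j|=d_j$, and mark one index in each block. Label the unmarked indices by $0,\dots,s-\rho$. The other integers in $\{0,\dots,m\}$ are called \emph{free}; their number is $n-1-s$. Introduce variables $x_i,y_i$ for each index~$i$ in a block, and variables $z_{k,1},\dots,z_{k,e_k}$ for each free~$k$. Let $\PP$ be the projective space whose coordinates are these variables and $n+1$ additional ones.

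For a subset $T$ of a block, abbreviate $x_T:=\prod_{i\in T}x_i$ and $y_T:=\prod_{i\in T}y_i$. Let $V\subset\PP$ be the irreducible variety of codimension $\rho-1$ given by
\[
x_S=y_S\quad\text{for each block $S$}.
\]
(If $\rho=1$, then $V=\PP$.) A point of~$V$ is singular if and only if, in some block, at least two of the~$x_i$ and at least two of the~$y_i$ vanish. Thus, $\Sing V$ is empty or has codimension~$3$ in~$V$. Let $V^\circ$ be its complement. For an unmarked index $k\in S$, the function
\[
u_k:=\frac{x_k}{y_k}=\frac{y_{S\smallsetminus k}}{x_{S\smallsetminus k}}
\]
is a morphism $V^\circ\to\PP^1$. Define divisors on~$V^\circ$ by
\[
D_k:=\{u_k^{e_k}=1\}\ \ \text{($k$ unmarked)},\qquad
D_k:=\{z_{k,1}\cdots z_{k,e_k}=0\}\ \ \text{($k$ free)},
\]
and consider the schemes $Y_k:=D_0\cap\dots\cap D_k$.

For $1\le k\le m$, let $J_k$ be the ideal generated by the following forms:
\begin{itemize}
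\item $z_{i,1}\cdots z_{i,e_i}$, for each free $i\le k$;
\item $x_i^{e_i}-y_i^{e_i}$, for each unmarked $i\le k$;
\item $b_T:=x_{S\smallsetminus T}^{\,e}-y_{S\smallsetminus T}^{\,e}$, for each block~$S$ and each nonempty set $T\subset S$ of unmarked indices $i\le k$; here, $e:=\max_{i\in T}e_i$.
\end{itemize}
All these forms have degree at most $d_{\rho+k-1}$, and $J_1\subset\dots\subset J_m$. Denote by $B_k\subset V$ the zero set of~$J_k$.

\subsection{The base loci}

\begin{lemma}\label{lem.smooth.part}
On~$V^\circ$, the ideal $J_k$ defines the scheme~$Y_k$. Near each point of~$Y_k$, the divisor $D_0+\dots+D_k$ has simple normal crossings.
\end{lemma}

\begin{proof}
Let $i\le k$ be unmarked, $i\in S$. Near a point where $u_i\ne\infty$, we have
\[
x_i^{e_i}-y_i^{e_i}=(u_i^{e_i}-1)\,y_i^{e_i},\qquad
b_{\{i\}}=(1-u_i^{e_i})\,x_{S\smallsetminus i}^{e_i}.
\]
If both $y_i$ and $x_{S\smallsetminus i}$ vanished at this point, so would $x_i$ and $y_{S\smallsetminus i}$, and the point would be singular. The case $u_i\ne0$ is symmetric. Hence, these two forms define~$D_i$.

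Near a point of~$Y_k$, we have $y_{S\smallsetminus T}=x_{S\smallsetminus T}\prod_{i\in T}u_i$. Therefore, $b_T$ is a multiple of $1-\prod_{i\in T}u_i^e$. Since $e_i$ divides~$e$ for all $i\in T$, this function lies in the ideal of~$Y_k$. This proves the first statement.

Let $i'$ be the marked index in the block of~$i$. The vector field $x_i\partial_{x_i}-x_{i'}\partial_{x_{i'}}$ is tangent to~$V$. It takes $u_i$ to~$u_i$ and annihilates the other functions~$u_l$ and the variables~$z$. The latter do not appear in the equations of~$V$. As $u_i\ne0,\infty$ on~$Y_k$, the second statement follows.
\end{proof}

\begin{lemma}\label{lem.singular.part}
The set $B_k\cap\Sing V$ has codimension at least $k+3$ in~$V$.
\end{lemma}

\begin{proof}
Split each block as $S=S'\sqcup S''$, where $S'$ consists of the unmarked indices $i\le k$; note that $S''\ne\varnothing$. We claim that each point of~$B_k$ satisfies equations
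\begin{equation}\label{eq.pieces}
x_i=\zeta_iy_i\quad(i\in S'),\qquad x_{S''}=\zeta y_{S''}
\end{equation}
for some $e_m$-th roots of unity $\zeta_i$,~$\zeta$. Only the last equation needs a proof. Let $T$ be the set of $i\in S'$ such that $y_i$ vanishes at the point. If $T=\varnothing$, cancel the factors indexed by~$S'$ in $x_S=y_S$. Otherwise, cancel the factors indexed by $S'\smallsetminus T$ in $b_T=0$.

Besides, for each free $i\le k$, one of the variables $z_{i,l}$ vanishes. Thus, $B_k$ is covered by finitely many varieties of codimension $(\rho-1)+(k+1)$ in~$\PP$. On each of them, the vanishing of two variables~$x_i$ from one block raises the codimension by at least~$2$. Indeed, each vanishing $x_i$, $i\in S'$, is one extra condition. If $l\ge1$ variables $x_i$, $i\in S''$, vanish, then so does one of the $y_i$, $i\in S''$, and the last equation in~\eqref{eq.pieces} is replaced with $l+1$ independent ones.
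\end{proof}

\subsection{Smoothness}
Choose general forms $G_k\in J_k$ of degree $d_{\rho+k-1}$, $1\le k\le m$, and let
\[
\mathcal X:=V\cap\{G_1=\dots=G_m=0\}.
\]
Thus, $\mathcal X\subset\PP$ is given by $c$ equations of degrees $d_1,\dots,d_c$. Let $N\subset\mathcal X$ be the set of points where the differentials of these equations are linearly dependent.

\begin{lemma}\label{lem.Bertini}
The set $N$ has codimension at least $c+3$ in~$\PP$.
\end{lemma}

\begin{proof}
Put $B_0:=V$ and $B_{m+1}:=\varnothing$. For $0\le k\le m$, let $N_k\subset B_k$ be the set of points where the differentials of the equations of~$V$ and of $G_1,\dots,G_k$ are dependent. We claim that $N_k$ has codimension at least $k+3$ in~$V$.

This is clear for $N_0=\Sing V$. For $k\ge1$, in view of Lemma~\ref{lem.singular.part}, it suffices to show that $N_k\cap Y_k$ has codimension at least~$2$ in~$Y_k$. Let $p_0,\dots,p_k$ be local equations of $D_0,\dots,D_k$ at a point $w\in Y_k$, and let $\nu$ be the number of indices~$l$ such that $dp_l(w)=0$. By Lemma~\ref{lem.smooth.part}, the nonzero differentials $dp_l(w)$ are independent, and the points with a given value of~$\nu$ form a subset of codimension at least~$\nu$ in~$Y_k$.

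For $i\le k$, the forms of degree $d_{\rho+i-1}$ in~$J_i$ generate the ideal $(p_0,\dots,p_i)$ at~$w$. Hence, as $G_i$ varies, the differential $dG_i(w)\in T_w^*V$ runs over the whole span of $dp_0(w),\dots,dp_i(w)$, which has dimension at least $i+1-\nu$. Therefore, the requirement that $dG_i(w)$ lie in the span of the $i-1$ preceding differentials imposes at least $2-\nu$ conditions on~$G_i$. Counting the dimension of the set of tuples $(w;G_1,\dots,G_k)$ with $w\in N_k$ proves the claim.

The linear systems from which $G_{k+1},\dots,G_m$ are chosen have no base points on $V\smallsetminus B_{k+1}$. By Bertini's theorem, away from $B_{k+1}$, these forms cut the smooth part of $V\cap\{G_1=\dots=G_k=0\}$ transversally. It follows that
\[
N\cap(B_k\smallsetminus B_{k+1})\subset(N_k\smallsetminus B_{k+1})\cap\{G_{k+1}=\dots=G_m=0\}.
\]
Again because there are no base points, the set on the right has codimension at least $(k+3)+(m-k)=m+3$ in~$V$, that is, at least $c+3$ in~$\PP$.
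\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.many}]
Since $c+3=n+1$, a general subspace $\PP^n\subset\PP$ is disjoint from~$N$ and transversal to $\mathcal X\smallsetminus N$. Hence, $X:=\mathcal X\cap\PP^n$ is a smooth complete intersection of the required multidegree.

For each unmarked~$k$, choose an $e_k$-th root of unity~$\zeta_k$. For the marked indices, define $\zeta_i$ by the condition $\prod_{i\in S}\zeta_i=1$ for each block~$S$. For each free~$k$, choose $l_k\in\{1,\dots,e_k\}$. The equations
\[
x_i=\zeta_iy_i\ \ \text{(all $i$ in the blocks)},\qquad z_{k,l_k}=0\ \ \text{(all free $k$)}
\]
define a linear subspace of codimension $s+(n-1-s)=n-1$. It lies in~$V$, and all generators of~$J_m$ vanish on it; hence, it lies in~$\mathcal X$. We obtain $e_0\cdots e_m$ distinct subspaces, and they meet a general~$\PP^n$ in distinct lines.

In case~\eqref{case.1}, there are no blocks, and the general choices of the forms~$G_k$ and of the subspace~$\PP^n$ can be made over~$\Q$.
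\end{proof}

\section{Surfaces in $\PP^4$}\label{S.P4}

In this section, $X=\{F_1=F_2=0\}\subset\PP^4$ is a smooth complete intersection of bidegree $(d_1,d_2)=(a,b)$ containing at least one line. We denote by $H$ the hyperplane class and by $K=(a+b-5)H$ the canonical class. By Proposition~\ref{prop.form} with $j=2$, the set $\cL(X)$ is finite.

\subsection{The second fundamental form}
Let $\pi\colon P\to X$ be the bundle of tangent directions, and let $\xi$ be the class dual to the tautological subbundle of $\pi^*T_X$. Then
\begin{equation}\label{eq.numbers}
\xi^3=K^2-c_2(X),\qquad\xi^2H=K\cdot H,\qquad\xi H^2=ab.
\end{equation}
Restrict $F_i$ to a tangent line and expand it at the point of contact. The coefficient of order~$2$ is a section~$q_i$ of $\cO_P(2\xi+d_iH)$. On the locus $\{q_i=0\}$, the coefficient of order~$3$ is a section~$t_i$ of $\cO(3\xi+d_iH)$.

Each line $L\subset X$ lifts to a smooth rational curve $\tilde L\subset P$, and the lifts are pairwise disjoint. The normal bundle of~$\tilde L$ is an extension of $N_{L/X}$ by $\mathcal Hom(T_L,N_{L/X})$. Thus,
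\begin{equation}\label{eq.lift}
\xi\cdot\tilde L=-2,\qquad H\cdot\tilde L=1,\qquad\deg N_{\tilde L/P}=2L^2-2.
\end{equation}

\begin{lemma}\label{lem.transversal}
The sections $q_1,q_2$ vanish on~$\tilde L$, and their differentials are linearly independent at a general point of~$\tilde L$.
\end{lemma}

\begin{proof}
In an affine chart in which $L$ is the first axis, parametrize $X$ locally as
\[
(x,y)\mapsto\bigl(x,\ y\,\eta(x)+O(y^2)\bigr),\qquad\eta(x)\in\C^3\smallsetminus0.
\]
Use the coordinate~$p$ for the direction $\partial_x+p\,\partial_y$, so that $\tilde L=\{y=p=0\}$. Up to an invertible matrix, $(q_1,q_2)$ is the second derivative of the parametrization in this direction, taken modulo the tangent plane. Its linear part in $(y,p)$ is $y\eta''+2p\eta'\bmod\eta$. Hence, the two differentials are independent wherever $\det(\eta,\eta',\eta'')\ne0$.

If this Wronskian vanishes identically, then $\eta$ lies in a fixed plane, and some hyperplane is tangent to~$X$ along the whole line~$L$. This hyperplane gives a nonzero section of $N^*_{X/\PP^4}(1)|_L=\cO(1-a)\oplus\cO(1-b)$, which is impossible.
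\end{proof}

\subsection{The degenerate case}

\begin{lemma}\label{lem.degenerate}
If the divisors $\{q_1=0\}$ and $\{q_2=0\}$ have a common component, then $|\cL(X)|\le ab(4a+4b-11)$.
\end{lemma}

\begin{proof}
Write $q_i=\sigma\ell_i$, where the divisors of $\ell_1,\ell_2$ have no common component, and let $k\xi+\pi^*D$, $0\le k\le2$, be the class of $\{\sigma=0\}$. By Lemma~\ref{lem.transversal}, no curve~$\tilde L$ lies in $\{\sigma=0\}$. Hence, $\ell_1$ and $\ell_2$ vanish on all these curves.

If $k=0$, the second fundamental form vanishes along a curve in~$X$, and this curve is contracted by the Gauss map. This is impossible: the Gauss map is given by forms of degree $a+b-2$ without common zeros on~$X$, so it is finite. If $k=2$, then $\ell_1,\ell_2$ are pulled back from~$X$, and both vanish on the surface $\pi^{-1}(L)$, contrary to their choice.

Thus, $k=1$, and we can regard $\sigma$ and $\ell_i$ as sections of $\Omega_X(D)$ and $\Omega_X(d_iH-D)$, respectively. The section $\ell_1\wedge\ell_2$ is nonzero and vanishes on all lines. Therefore,
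\[
|\cL(X)|\le\bigl(K+(a+b)H-2D\bigr)\cdot H.
\]
Since $\Omega_X(2H)$ is globally generated, it has a section~$\omega$ with $\sigma\wedge\omega\ne0$. Hence, $(K+D+2H)\cdot H\ge0$, and
\[
|\cL(X)|\le\bigl(3K+(a+b+4)H\bigr)\cd H=ab(4a+4b-11).\qedhere
\]
\end{proof}

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main} and Addendum~\ref{ad.Q}}\label{proof.main}
Let $X$ be as in \S\ref{s.intermediate}, and let $C$ be the constant of Proposition~\ref{prop.form}. Take the smallest index $j\ge r$ such that either $j=c$ or $d_{j+1}>Cd_j$. Then $d_j\le C^{j-r}d_r$, and the ideals of $X$ and~$V_j$ coincide in all degrees up to~$Cd_j$. Hence, the form~$\Phi_j$ does not vanish on~$X$. It cuts on~$X$ a curve containing all lines, so that
\[
|\cL(X)|\le Cd_j\deg X\le C^c\,d_r\cdot d_1\cdots d_c.
\]

Case~\eqref{case.1} of Proposition~\ref{prop.many} is Addendum~\ref{ad.Q}. It also gives the lower bound in the theorem, with the constant $1/n$, whenever $d_r<n$.

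If $d_r\ge n$, use case~\eqref{case.2} with $\rho=r$, taking for~$e_k$, $k\ge1$, the largest power of~$2$ not exceeding $d_{r+k-1}/n$. Since $m+1\le n$, we get at least $(2n)^{-n}d_r\cdot d_r\cdots d_c$ lines. Finally, $d_1\cdots d_{r-1}\le2^s<2^n$, so that $A_c:=(4n)^{-n}$ works in both cases. \qed

\subsection{Proof of Theorem~\ref{th.P4}}\label{proof.P4}
If $q_1$ and $q_2$ have no common component, their resultant is a nonzero section of
\[
\cO_X\bigl(4K+2(a+b)H\bigr)=\cO_X(6a+6b-20)
\]
vanishing on all lines. Otherwise, Lemma~\ref{lem.degenerate} applies, and $4a+4b-11\le6a+6b-20$ because $a+b\ge5$. This proves the first statement.

For the second one, recall that the threefold $V_1=\{F_1=0\}$ has isolated singularities. Assume that it is covered by lines. By Lemma~\ref{lem.cover}, it is then a cone over a surface $S\subset\PP^3$ of degree~$a$, which is necessarily smooth. The vertex is not on~$X$. Each line of~$X$ lies in the plane over a line of~$S$, and such a plane meets~$X$ in a curve of degree~$b$. By Salmon's bound,
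\[
|\cL(X)|\le ab(11a-24)\le ab(50a-120).
\]

Now, assume that $V_1$ is not covered by lines. On the tangent space at a smooth point of~$V_1$, the Taylor coefficients of~$F_1$ of orders $2$, $3$,~$4$ are ternary forms with values in $\cO(a)$, each well defined modulo the preceding ones. Their resultant is a section of
\[
\cO\bigl((12+8+6)a\bigr)\otimes\omega_{V_1}^{24}=\cO_{V_1}(50a-120),
\]
and it extends over the singular points. A line having contact of order at least five with a threefold in~$\PP^4$ at a general point lies in the threefold, see~\cite{Landsberg}. Hence, the resultant is nonzero. It vanishes on all lines of~$X$, and it cannot vanish on~$X$ if $b>50a-120$. \qed

\subsection{Proof of Theorem~\ref{th.33}}\label{proof.33}
We use the notation of \S\ref{S.P4} with $a=b=3$. If $q_1$ and $q_2$ have a common component, the bound $117$ is given by Lemma~\ref{lem.degenerate}. Assume that they do not.

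Let $\hat P\to P$ be the blow-up of all curves~$\tilde L$, and let $E$ be its exceptional divisor. Put
\[
\alpha:=2\xi+3H-E,\qquad\beta:=3\xi+3H-E.
\]
The sections $q_1,q_2$ define two divisors in the class~$\alpha$. By Lemma~\ref{lem.transversal}, these divisors meet in a curve~$\Gamma$, and each component of~$\Gamma$ contained in~$E$ is a fiber of the blow-up. On such a fiber, $\beta$ has degree~$1$.

Let $\Gamma'$ be any other component of~$\Gamma$. Its general point is a tangent line not contained in~$X$ for which $q_1=q_2=0$. Since both equations are \emph{cubic}, one of the sections $t_1,t_2$ does not vanish identically on~$\Gamma'$. Locally, this section is the restriction of a function on~$P$ that vanishes on all curves~$\tilde L$. Dividing it by the equation of~$E$, we obtain a nonzero section of $\cO_{\Gamma'}(\beta)$. Thus, $\beta\cdot\Gamma'\ge0$, and we conclude that $\alpha^2\beta\ge0$.

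We have $K=H$, $H^2=9$, $c_2(X)=63$, and $L^2=-3$ for each line~$L$. By~\eqref{eq.numbers},
\[
(2\xi+3H)^2(3\xi+3H)=12\cdot(-54)+48\cdot9+63\cdot9=351.
\]
By~\eqref{eq.lift}, the three factors have degrees $-1$, $-1$, $-3$ on~$\tilde L$, and $\deg N_{\tilde L/P}=-8$. Hence, each line changes the triple product by $(1+1+3)-8=-3$, and
\[
0\le\alpha^2\beta=351-3\,|\cL(X)|.
\]
This is the desired inequality. \qed

\section{Further examples}\label{S.examples}

\subsection{Sections of cones}
The bound in Addendum~\ref{ad.Q} is not optimal. Let $S\subset\PP^3$ be a smooth surface of degree $a\ge3$. By Bertini's theorem, there is a form~$\Phi$ that cuts on~$S$ a reduced curve containing all lines of~$S$. For $b\ge\deg\Phi$, consider the surface $X\subset\PP^4$ cut on the cone over~$S$ by the equation
\[
(w-l_1)\cdots(w-l_b)+\Phi\,G=0.
\]
Here, $w$ is the new coordinate, $l_1,\dots,l_b$ are general linear forms on~$\PP^3$, and $G$ is a general form of degree $b-\deg\Phi$.

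This surface avoids the vertex, and it is smooth away from $\{\Phi=0\}$ by Bertini's theorem. At a point with $\Phi=0$, one or two of the factors $w-l_i$ vanish. In the former case, the derivative in~$w$ is nonzero. The latter case occurs at finitely many points, lying over smooth points of the curve $S\cap\{\Phi=0\}$, and there $G\,d\Phi\ne0$. Thus, $X$ is smooth, and it has $b$ lines over each line of~$S$. Taking for~$S$ the Fermat surface, we get $M(a,b)\ge3a^2b$ for all large~$b$.

\subsection{Sections of two quadrics}
Apart from $(2,b)$ and $(3,b)$, the only multidegrees with $r=c$ are $(2,2,b)$. By Theorem~\ref{th.main}, these three series are the only ones in which the number of lines grows quadratically in the last degree, the other degrees being fixed.

For an explicit example, consider the surface in~$\PP^5$ given by
\[
x_1y_1=x_2y_2=x_3y_3,\qquad\sum_{i=1}^3(\lambda_ix_i^b+\mu_iy_i^b)=0.
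\]
For general $\lambda_i,\mu_i$, it is smooth, since the two quadrics meet in a threefold with isolated singularities. It contains the line $\{x_i=s\,v_i,\ y_i=t/v_i\}$, $(s:t)\in\PP^1$, whenever
\[
\sum\lambda_iv_i^b=\sum\mu_iv_i^{-b}=0.
\]
This system has $2b^2$ solutions $(v_1:v_2:v_3)$. Interchanging $x_i$ and~$y_i$ for one value of~$i$ gives three more such families. Hence, $M(2,2,b)\ge8b^2$.

\end{document}
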